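\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rs}{\rho_{\mathrm{sys}}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem*{cor*}{\sc Corollary}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}

\title{Sharp systolic inequalities for rotationally symmetric spheres of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\geq 2$ we determine the closed connected groups $G\subset\SO(n)$ of rotations of $S^n$ about an axis for which the round metric has the largest systolic ratio among $G$-invariant Finsler metrics. They are the groups acting transitively on the parallels, with the exception of $\Sp(n/4)$, and the maximizers are exactly the invariant Zoll metrics. For every other $G$ the inequality fails arbitrarily $C^1$-close to the round metric. We also prove the sharp inequality for metrics on $S^{k+l-1}$ which are invariant under $\SO(k)\times\SO(l)$, and deduce it for all metrics on $S^3$ with a symmetry group of dimension at least two.
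\end{abstract}

\section*{Introduction}

Let $F$ be a Finsler metric on the sphere $S^n$, $n\geq 2$. Our Finsler metrics are smooth and strongly convex, and need not be reversible. We write $\ell_{\min}(F)$ for the least length of a non-constant closed geodesic and $\vol(F)$ for the Holmes--Thompson volume, that is, the symplectic volume of the unit codisk bundle divided by the volume of the Euclidean unit $n$-ball. For a Riemannian metric this is the usual volume. We are interested in the systolic ratio
\[
\rs(F):=\frac{\ell_{\min}(F)^n}{\vol(F)}.
\]
Its value at the round metric will be denoted by $\rho_n$, so that $\rho_2=\pi$ and $\rho_3=4\pi$. A metric is Zoll if every geodesic is closed and all of them have one and the same minimal period.

On Riemannian two-spheres the systolic ratio is bounded, but the round metric does not maximize it \cite{cro88}. Zoll metrics are nevertheless local maximizers, in all dimensions \cite{abhs18,ab23,abe}. Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs21} discovered that a rotational symmetry makes this local statement global: a sphere of revolution in $\R^3$ satisfies $\rs\leq\pi$, with equality exactly in the Zoll case. They also treated the Finsler metrics obtained by adding a Killing wind. Lange and Soethe \cite{ls} extended their theorem to spindle orbifolds. Vialaret \cite{via25} extended it to invariant tight contact forms on circle bundles over $S^2$, and in particular to all Finsler metrics of revolution on $S^2$.

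Much less is known for $n\geq3$. It is an open question whether $\rs$ is bounded on the Riemannian metrics of $S^n$, see the introduction of \cite{dh}. For convex hypersurfaces there are non-sharp bounds due to Treibergs \cite{tre85} and Croke \cite{cro88}.

Let $\SO(n)$ act on $S^n\subset\R^n\times\R$ by rotations about the last axis. Our first theorem extends the inequalities for two-spheres of \cite{abhs21,via25} to every dimension, and says exactly how much of the rotation group is needed.

\begin{mainthm}\label{thm1}
Let $n\geq2$ and let $G$ be a closed connected subgroup of $\SO(n)$.
\begin{enumerate}[(i)]
\item Suppose that $G$ is transitive on $S^{n-1}$ and, if $4$ divides $n$, is not conjugate in $\mathrm{O}(n)$ to $\Sp(n/4)$. Then every $G$-invariant Finsler metric $F$ on $S^n$ satisfies $\rs(F)\leq\rho_n$, with equality if and only if $F$ is Zoll.
\item In all other cases there are $G$-invariant reversible Finsler metrics $F$ on $S^n$, arbitrarily $C^1$-close to the round one, with $\rs(F)>\rho_n$.
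\end{enumerate}
\end{mainthm}

Taking $G=\SO(n)$ in (i) gives the sharp systolic inequality for spheres of revolution in $\R^{n+1}$, convex or not. Part (ii) shows that the inequality does not extend to all Finsler metrics of cohomogeneity one: it fails for $\SU(2)=\Sp(1)$ acting on $S^4$. It also shows that in no dimension is the round metric a $C^1$-local maximizer among reversible Finsler metrics. The corresponding fact for general contact forms, without fibrewise convexity or symmetry, is due to Abbondandolo, Benedetti and Edtmair \cite{abe}.

The second theorem concerns groups without a fixed point. It covers all doubly warped products on spheres and, for $k=l=2$, all torus invariant metrics on $S^3$.

\begin{mainthm}\label{thm2}
Let $k,l\geq2$ and $n=k+l-1$. Every Finsler metric $F$ on $S^n\subset\R^k\times\R^l$ which is invariant under $\SO(k)\times\SO(l)$ satisfies $\rs(F)\leq\rho_n$, with equality if and only if $F$ is Zoll.
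\end{mainthm}

\begin{cor*}
If a Finsler metric $F$ on $S^3$ is invariant under an effective smooth action of a compact connected Lie group of dimension at least two, then $\ell_{\min}(F)^3\leq4\pi\,\vol(F)$, with equality if and only if $F$ is Zoll. Invariance under a circle action does not imply this inequality.
\end{cor*}

Finally, we extend \cite[Theorem 2]{abhs21} to all dimensions. We denote by $\rs^{\rm BH}$ the systolic ratio formed with the Busemann--Hausdorff volume.

\begin{mainthm}\label{thm3}
Let $g$ be an $\SO(n)$-invariant Riemannian metric on $S^n$, and let $W$ be a vector field induced by an element of $\mathfrak{so}(n)$, with $\|W\|_g<1$. Let $F_W$ be the Finsler metric whose unit spheres are those of $g$ translated by $W$. Then
\[
\rs(F_W)\leq\rs^{\rm BH}(F_W)\leq\rho_n.
\]
Equality holds on the left exactly when $W=0$, and on the right exactly when $W=0$ and $g$ is Zoll.
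\end{mainthm}

We do not know whether the metrics in Theorem \ref{thm1} (ii) can be chosen Riemannian, and we do not obtain a classification of the groups without fixed points.

\medskip

Let us outline the proofs. The symmetry reduces the geodesic flow to a family of planar Hamiltonian systems, depending on an angular momentum $y$. The volume is an integral of the area $A(y)$ enclosed by the unit energy level of the planar system. We prove a pointwise statement: if $\ell_{\min}=2\pi$, then for every $y$ the area $A(y)$ is at least as large as for the unit round sphere.

The starting point is the idea of \cite{abhs21}, also used in \cite{via25}, of finding a short closed geodesic at the minimum of a generating function. In our notation that function is $A(y)+2\pi|y|$. On a surface, the equilibria of the planar system are closed geodesics, and so the relevant energy levels are regular and connected. When there are several angular momenta this is no longer true. The levels may split into many components, $A$ is not smooth, and its critical points need not give closed geodesics. We therefore minimize over single components, admitting only those which satisfy a topological crossing condition. If such a component splits, then one of the pieces is again crossing, and this forces a minimizer to be regular. For torus actions the minimizer may meet a singular orbit. In that case we use infinitely many crossing conditions at once to show that the corresponding geodesic closes up.

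For Theorem \ref{thm1} (ii) we follow the principle of \cite{abhs18,abe}: one inserts into the flow a symplectic map whose mean action is smaller than the action of each of its fixed points. The difficulty is to keep the Hamiltonian fibrewise convex. We do this with an explicit composition of three periodic shears.

\section{The geodesic flow of a symmetric metric}\label{secflow}

Let $H$ be the norm on $T^*S^n$ dual to $F$. The geodesic flow is the Hamiltonian flow of $H$ on $\{H=1\}$, and periods are lengths. In Sections \ref{secflow}--\ref{sectorus} we work in one of two settings.

\medskip

\noindent{\bf (A)} The metric is invariant under a group $G$ as in Theorem \ref{thm1} (i). Points other than the poles are written as $(x\sin s,\cos s)$, with $x\in S^{n-1}$ and $0<s<D:=\pi$. Covectors are written as $p\,ds+y$, with $y\in Y:=T^*S^{n-1}$. We denote by $|y|$ the round norm and put $L:=2\pi$.

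\medskip

\noindent{\bf (B)} The metric is a $T^2$-invariant metric on $S^3\subset\C^2$. Points off the two singular orbits are written as $(e^{i\theta_1}\sin s,e^{i\theta_2}\cos s)$, with $0<s<D:=\pi/2$. Covectors are written as $p\,ds+y_1d\theta_1+y_2d\theta_2$, with $y\in Y:=\R^2$. We put $|y|:=|y_1|+|y_2|$ and $L:=\pi$.

\medskip

In both settings $H=H(s,p,y)$. The exclusion of $\Sp(n/4)$ is used only through the following known fact.

\begin{lem}\label{commute}
In setting (A), any two $G$-invariant smooth functions on an invariant open subset of $Y$ Poisson commute.
\end{lem}

\begin{proof}
By the classification of Montgomery, Samelson and Borel (see \cite[7.13]{bes87}), a closed connected subgroup of $\SO(n)$ which is transitive on $S^{n-1}$ is conjugate to one of
\[
\SO(n),\ \mathrm{U}(\tfrac n2),\ \SU(\tfrac n2),\ \Sp(\tfrac n4),\ \Sp(\tfrac n4)\mathrm{U}(1),\ \Sp(\tfrac n4)\Sp(1),\ \mathrm{G}_2,\ \mathrm{Spin}(7),\ \mathrm{Spin}(9),
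\]
where $n=7,8,16$ in the last three cases. We have excluded $\Sp(n/4)$, and with it $\SU(2)$. The isotropy representations (see \cite{zil82}) show that the orbits of the remaining groups on $Y$ are the common level sets of the following functions:
\begin{itemize}
\item $|y|^2$, for $\SO(n)$ with $n\geq3$, $\mathrm{G}_2$ and $\mathrm{Spin}(7)$;
\item $|y|^2$ and the momentum of the Hopf circle action, for $\mathrm{U}(n/2)$ (including $\SO(2)$) and for $\SU(n/2)$ with $n\geq6$;
\item $|y|^2$ and $|y^v|^2$, for $\Sp(n/4)\Sp(1)$ and $\mathrm{Spin}(9)$, where $y^v$ is the restriction of $y$ to the fibre of the quaternionic or octonionic Hopf fibration;
\item $|y|^2$, $|y^v|^2$ and the momentum of the factor $\mathrm{U}(1)$, for $\Sp(n/4)\mathrm{U}(1)$.
\end{itemize}
The functions in each list commute. Indeed, the circle actions preserve $|y|$ and $|y^v|$, and $|y^v|$ is constant along great circles because the Hopf fibrations are Riemannian submersions with totally geodesic fibres. On the open dense set where the listed functions have locally constant rank, every invariant function is locally a smooth function of them. The lemma follows by continuity.
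\end{proof}

Hence in setting (A) all invariant functions of $y$ are first integrals. In setting (B), $y$ itself is conserved and $\dot\theta=\partial_yH$. In either case, along an orbit with initial momentum $y$ the pair $(s,p)$ solves the planar system
\begin{equation}\label{planar}
\dot s=\partial_pH(s,p,y),\qquad \dot p=-\partial_sH(s,p,y).
\end{equation}
We introduce the functions
\[
V(s,y):=\min_pH(s,p,y),\qquad w(s,y):=\mathrm{length}\,\{p\in\R\mid H(s,p,y)<1\}.
\]
The function $V(s,\cdot)$ is the norm dual to the restriction of $F$ to the group orbit at level $s$, and by strong convexity $V$ is smooth for $y\neq0$. The function $w$ is bounded, continuous, and smooth on $\{V<1\}$. Comparison with the round metric gives a constant $c_0>0$ such that
\begin{equation}\label{proper}
V\geq c_0\frac{|y|}{\sin s}\quad\mbox{in (A)},\qquad V\geq c_0\Bigl(\frac{|y_1|}{\sin s}+\frac{|y_2|}{\cos s}\Bigr)\quad\mbox{in (B)}.
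\end{equation}

\section{The area function}

For an interval $I\subset(0,D)$ we set
\[
A(I,y):=\int_Iw(s,y)\,ds,\qquad A(y):=A\bigl((0,D),y\bigr).
\]
The {\em area function} $y\mapsto A(y)$ is continuous and has compact support. A {\em well} of $y$ is a connected component of $\{s\in(0,D)\mid V(s,y)<1\}$. An endpoint of a well which lies in $(0,D)$ is called a {\em turning point}. There $V=1$, and we call the turning point {\em regular} if $\partial_sV\neq0$. A well having $0$ or $D$ as an endpoint is called {\em axial}.

Over a well $I$, the level $\{H=1\}$ consists of two graphs $p_-(s)<p_+(s)$, and $w=p_+-p_-$. If both endpoints are regular turning points, these graphs form a regular level curve, which is a periodic orbit of (\ref{planar}). Let $T$ be its period. From $d_yp_\pm=-d_yH/\partial_pH$ and Euler's identity $p\dot s+d_yH[y]=1$ we obtain
\begin{equation}\label{period}
\Theta:=\int_0^Td_yH(s(t),p(t),y)\,dt=-\int_Id_yw\,ds,\qquad T=A(I,y)+\Theta[y],
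\end{equation}
where $[y]$ means evaluation on the radial vector. Such a well persists for nearby momenta, and its area is a smooth function of the momentum, with differential $-\Theta$. In setting (B), $\Theta\in\R^2$ is the increment of $\theta$ during one period.

\begin{lem}\label{singular}
If a well $I$ of $y$ has a non-regular turning point, then
\[
\lim_{\delta\downarrow0}\frac{A(I,(1+\delta)y)-A(I,y)}{\delta}=-\infty .
\]
\end{lem}

\begin{proof}
By homogeneity, $A(I,(1+\delta)y)=(1+\delta)(A(I,y)-R_\delta)$, where $R_\delta$ is the area of
\[
\{(s,p)\in I\times\R\mid(1+\delta)^{-1}\leq H(s,p,y)<1\}.
\]
Fatou's lemma gives $\liminf R_\delta/\delta\geq\int_Ids/\partial_pH(s,p_+(s),y)$. This integral is the time that a solution of (\ref{planar}) takes to run through the graph of $p_+$. It is infinite, because one end of this graph is an equilibrium.
\end{proof}

We next study the end $s=0$; the end $s=D$ is symmetric. Let $y^*$ be the origin of a fibre of $Y$ in setting (A), and a vector $(0,y_2^*)$ in setting (B). In (A) we write the elements of that fibre as $y=re$ with $|e|=1$, and in (B) we write $y=(r,y_2)$. We regard $e$ or $y_2$ as a parameter. Passing from polar to Cartesian coordinates normal to the singular orbit, we find
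\[
H(s,p,y)=h(s,p,r/s),
\]
where $h(s,p,\eta)$ is smooth in all variables and parameters, up to $s=0$, wherever it is not zero. The isotropy group is transitive on the normal directions, so $h(0,p,\eta)$ depends on $(p,\eta)$ only through $p^2+\eta^2$. In particular, $V(\cdot,y^*)$ extends continuously to $s=0$.

\begin{lem}\label{pole}
Assume that $V(0,y^*)<1$. If $s_0>0$ is small enough, the following hold for $y$ close to $y^*$.
\begin{enumerate}[(i)]
\item We have $\partial_sV(s,y)<0$ at every $s\in(0,s_0]$ with $V(s,y)=1$. The set of $s\in(0,s_0]$ with $V(s,y)<1$ is an interval $(a(y),s_0]$, and $a(y)\to0$ as $y\to y^*$.
\item With $y$ in the fibre of $y^*$ in setting (A),
\[
\int_0^{s_0}w(s,y)\,ds=\int_0^{s_0}\bigl(w(s,y^*)+d_yw(s,y^*)[y-y^*]\bigr)\,ds-\pi|r|+o(|y-y^*|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $V(s,y)=\tilde V(s,r/s)$ and $w(s,y)=\tilde w(s,r/s)$, where $\tilde V$ and $\tilde w$ are formed with $h$. There is $c>0$ such that $\tilde V(s,0)\leq1-c$ for all small $s$ and all parameter values under consideration. By convexity, $\eta\,\partial_\eta\tilde V\geq c$ on the set $\{\tilde V=1\}$, on which $\partial_s\tilde V$ is bounded. Therefore $s\,\partial_sV=s\,\partial_s\tilde V-\eta\,\partial_\eta\tilde V$ is negative there when $s$ is small. The rest of (i) follows, because $V(s,y)\to V(s,y^*)<1$ for each fixed $s\in(0,s_0]$.

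The function $\tilde w$ is bounded, and it is smooth near $[0,s_0]\times\{0\}$. Moreover, $\tilde w(0,\eta)=2\sqrt{(\varrho^2-\eta^2)_+}$ for some $\varrho>0$. Hence $\partial_\eta\tilde w(s,0)=O(s)$, and the remainder
\[
R(s,\eta):=\tilde w(s,\eta)-\tilde w(s,0)-\eta\,\partial_\eta\tilde w(s,0)
\]
satisfies $|R(s,r/s)|\leq C\min\{1,r^2/s^2\}$ for $|r|\leq1$. Substituting $s=|r|u$ and using dominated convergence, we get
\[
\lim_{r\to0}\frac1{|r|}\int_0^{s_0}R(s,r/s)\,ds=2\int_0^\infty\Bigl(\sqrt{(\varrho^2-u^{-2})_+}-\varrho\Bigr)\,du=-\pi .
\]
The same argument applies along convergent sequences of parameters, so the limit is locally uniform in them. Since $\tilde w(s,0)$ and $\partial_\eta\tilde w(s,0)/s$ are smooth in $s$ and in the parameter, (ii) follows.
\end{proof}

Under the assumption of this lemma, along a geodesic with momentum $y^*$ the speed $|\dot s|$ is bounded away from zero near $s=0$, and $d_yH$ is bounded because $\partial_\eta h(0,p,0)=0$. The geodesic therefore reaches the singular orbit in finite time and crosses it transversally. In setting (A) it reappears with $x$ replaced by $-x$, still with zero momentum. In setting (B) it reappears with the same momentum and with $\theta_1$ replaced by $\theta_1+\pi$. The formulas (\ref{period}) thus remain valid for axial wells, provided that $V<1$ at the endpoints in $\{0,D\}$ and that any turning point is regular. Here $T$ is the duration of one trip through the well and back.

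We apply this at both ends to $y^*=0$, whose only well is $(0,D)$. Let $\Theta_0$ be the corresponding value of $\Theta$, viewed as a fibrewise linear function on $Y$. By Lemma \ref{pole}, every small $y$ has exactly one well, and
\begin{equation}\label{origin}
A(y)=A(0)-\Theta_0[y]-L|y|+o(|y|).
\end{equation}

\begin{lem}\label{meridian}
If $\Theta_0=0$, then there is a closed geodesic of length $2\pi A(0)/L$.
\end{lem}

\begin{proof}
Follow a geodesic with zero momentum for the time $T=A(0)$. In setting (B), $\theta$ changes by $\Theta_0+(\pi,\pi)$, so the geodesic closes up after time $2T$. In setting (A), $x$ is moved by the $G$-invariant vector fields $Z_t=\partial_yH(s(t),p(t),0)$ on $S^{n-1}$, and twice by the antipodal map. By Lemma \ref{commute}, the momenta of the $Z_t$ commute with each other and with $|y|^2$. So the $Z_t$ are commuting Killing fields, and they commute with the antipodal map. The total motion is then the time-one map of $\int_0^TZ_t\,dt=\Theta_0=0$.
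\end{proof}

\section{Crossing wells}

Let $Y_0$ be an open set of non-zero momenta, and let $\sigma$ be a locally constant function with values $\pm1$ on the set
\[
\{(s,y)\in(0,D)\times Y_0\mid V(s,y)\geq1\}.
\]
We say that a well of $y\in Y_0$ is {\em crossing} if its endpoints are turning points at which $\sigma$ takes opposite values.

\begin{lem}\label{crossing}
\begin{enumerate}[(i)]
\item If $a<b$ and the signs $\sigma(a,y)$, $\sigma(b,y)$ are defined and opposite, then $(a,b)$ contains a crossing well of $y$.
\item Let $\xi$ be a non-negative smooth function on $Y_0$, homogeneous of degree one, and let $c$ be the infimum of $A(I,y)/L+\xi(y)$ over all crossing wells. Suppose that along some minimizing sequence the momenta converge in $Y_0$ and the endpoints converge in $(0,D)$. Then $c$ is attained by a well with regular turning points for which $\Theta=L\,d\xi$ and $T=Lc$.
\end{enumerate}
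\end{lem}

\begin{proof}
The subsets of $[a,b]$ on which $\sigma(\cdot,y)$ is defined and equal to $1$, respectively $-1$, are compact, disjoint and non-empty. Two points realizing the distance between them bound a crossing well. This proves (i).

In (ii), let $y$, $a$ and $b$ be the limits. The signs at $a$ and $b$ are opposite, so $a<b$ and $(a,b)$ contains a crossing well $I$ of $y$. As $A(I,y)\leq A((a,b),y)$, this well attains the infimum. For small $\delta>0$, the signs at the endpoints of $I$ remain defined and opposite when $y$ is replaced by $(1+\delta)y$. So $I$ contains a crossing well of $(1+\delta)y$, whose area is at most $A(I,(1+\delta)y)$. By minimality and Lemma \ref{singular}, both turning points of $I$ are regular. Then $I$ persists as a crossing well for all nearby momenta, and minimality gives $\Theta=L\,d\xi$. By (\ref{period}), $T=A(I,y)+L\xi(y)=Lc$.
\end{proof}

\begin{prop}\label{propA}
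In setting (A), if $\ell_{\min}(F)=2\pi$, then $A(y)\geq2\pi(1-|y|)$ for all $y\in Y$.
\end{prop}

\begin{proof}
The Hamiltonian flow of the function $J(y):=|y|$ is $2\pi$-periodic and preserves $H$. Let $(s,y)$ be a critical point, with value $\lambda$, of the restriction of $V$ to $N:=(0,\pi)\times\{J=1\}$, and let $p$ minimize $H(s,\cdot,y)$. Then $dH=\lambda\,dJ$ at $(s,p,y)$, and hence along the whole $J$-orbit of this point. This orbit gives a closed geodesic of length $2\pi/\lambda$, so $\lambda\leq1$.

By (\ref{proper}), $V|_N$ is proper. Hence the flow of $\nabla V/|\nabla V|^2$ on $N\cap\{V>1\}$ exists for all positive times. Once $V$ exceeds its maximum over $\{s=\pi/2\}$, a flow line stays on one side of this hypersurface. Let $\sigma$ be the eventual sign of $s-\pi/2$. This function is locally constant, and it equals $-1$ near $s=0$ and $1$ near $s=\pi$. Extended to be invariant under positive scaling of $y$, it is defined whenever $V(s,y)>|y|$. We may therefore take $Y_0:=\{0<|y|<1\}$ and $\xi:=J$. By Lemma \ref{crossing} (i), every $y\in Y_0$ has a crossing well. Since $A$ is continuous and non-negative, it is enough to show that the infimum $c$ of Lemma \ref{crossing} (ii) is at least $1$.

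Suppose that $c<1$, and take a minimizing sequence whose momenta converge. The limit has norm at most $c$. If it is not zero, then by (\ref{proper}) Lemma \ref{crossing} (ii) applies to a subsequence. We obtain a momentum $y$ and a periodic solution of (\ref{planar}) with period $T=2\pi c$, such that the function
\[
E:=\int_0^TH(s(t),p(t),\cdot)\,dt
\]
satisfies $dE=2\pi\,dJ$ at $y$. The momentum evolves by the time-dependent Hamiltonian $H(s(t),p(t),\cdot)$. By Lemma \ref{commute}, the time-$T$ map of this Hamiltonian is the time-one map of $E$. As $E$ commutes with $J$, the latter map agrees at $y$ with the time-$2\pi$ map of $J$, which is the identity. So there is a closed geodesic of length $2\pi c<2\pi$, a contradiction.

Now suppose that the limit is zero. The unique well of a small $y\neq0$ is crossing, so $2\pi c=A(0)$ and $A(y)+2\pi|y|\geq A(0)$ for all small $y$. By (\ref{origin}), the fibrewise linear function $\Theta_0$ is non-positive, and hence zero. Lemma \ref{meridian} again gives a closed geodesic of length $2\pi c$.
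\end{proof}

\section{Torus invariant metrics on the three-sphere}\label{sectorus}

The aim of this section is the following counterpart of Proposition \ref{propA}.

\begin{prop}\label{propB}
In setting (B), if $\ell_{\min}(F)=2\pi$, then $A(y)\geq\pi(1-|y|)$ for all $y\in\R^2$.
\end{prop}

We assume throughout the section that $\ell_{\min}(F)=2\pi$. Let $\xi=(\xi_1,\xi_2)$ be a pair of odd integers, which we identify with the nowhere vanishing Killing field $\xi_1\partial_{\theta_1}+\xi_2\partial_{\theta_2}$. The orbit of this field through a critical point of the function $F(\xi)$ is a geodesic, as one sees by writing the Euler--Lagrange equation in a flow box. It closes up with length $2\pi F(\xi)$. Looking at a minimum point, we deduce that
\begin{equation}\label{killing}
F(\xi)\geq1\qquad\mbox{everywhere on }S^3 .
\end{equation}
On the singular orbit $s=0$ this gives $F(\pm\partial_{\theta_2})\geq1$, and by duality
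\begin{equation}\label{core}
V(0,y)\leq|y|\qquad\mbox{if }y_1=0 .
\end{equation}
The symmetric statement holds at $s=D$.

Put $v(s,y):=\partial_yV(s,y)$, so that $F(v)=1$ and $v\cdot y=V$. If $V(s,y)\geq1$ and $0<\xi\cdot y<1$, then $\xi$ is not a multiple of $v$. Indeed, $\xi=\lambda v$ would give $\lambda=\xi\cdot y/V\in(0,1)$ and $F(\xi)=\lambda$, contrary to (\ref{killing}). We can thus take
\[
Y_0:=\{0<\xi\cdot y<1\},\qquad\sigma_\xi:=\sgn(\xi_1v_2-\xi_2v_1),
\]
and speak of {\em $\xi$-crossing} wells.

Let us compute this sign near $s=0$. There $v_2$ is bounded, since $F(v)=1$, while convexity gives $y_1v_1\geq V(s,y)-V(s,(0,y_2))$. By (\ref{proper}) and (\ref{core}), $\sgn(y_1)v_1$ therefore tends to $+\infty$ in each of the following situations:
\begin{enumerate}[(a)]
\item $y$ is fixed, $y_1\neq0$ and $s\to0$;
\item $y_2\in(-1,1)$ is fixed, $0\neq y_1\to0$, and $s$ is the turning point $a(y)$ of Lemma \ref{pole}.
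\end{enumerate}
In both situations we eventually have
\begin{equation}\label{sign}
\sigma_\xi(s,y)=-\sgn(\xi_2y_1).
\end{equation}
Symmetrically, $\sigma_\xi(s,y)=\sgn(\xi_1y_2)$ if $y$ is fixed, $y_2\neq0$ and $s$ is close to $D$.

Let $\mu$ be the smaller of $1$ and the infimum of $A(I,y)/\pi+|y|$ over all axial wells.

\begin{lem}\label{reduction}
For every pair $\xi$ of odd integers, every $\xi$-crossing well satisfies $A(I,y)/\pi+\xi\cdot y\geq\mu$.
\end{lem}

\begin{proof}
Fix $\xi$ and suppose that the infimum $c$ of this quantity is less than $\mu$. By (\ref{proper}), there is a minimizing sequence of wells $(a_j,b_j)$ of momenta $y^j$ such that $a_j\to a$, $b_j\to b$ and $y^j\to y$. We have $0\leq\xi\cdot y\leq c<1$.

Assume first that $a>0$ and $b<D$. The vectors $v(a_j,y^j)$, $v(b_j,y^j)$ and $\xi/(\xi\cdot y^j)$ lie on the line $\{v\mid v\cdot y^j=1\}$, and the crossing condition says that the third one lies between the other two. These two are bounded, so $\xi\cdot y>0$. Lemma \ref{crossing} (ii) now gives a periodic solution of (\ref{planar}) with $T=\pi c$ and $\Theta=\pi\xi$. After two periods the geodesic closes up, with length $2\pi c<2\pi$. This is impossible.

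By symmetry, we are left with the case $a=0$. Then $y_1=0$ by (\ref{proper}), and $\xi\cdot y\geq0$ implies $|y|\leq\xi\cdot y<1$. By (\ref{core}), Lemma \ref{pole} applies at $y$. Since $\partial_sV\geq0$ at the right endpoint of a well, it shows that $b>0$. Either $b=D$ or $V(b,y)=1$, so $(0,b)$ contains an axial well $I$ of $y$. Therefore
\[
c=A((0,b),y)/\pi+\xi\cdot y\geq A(I,y)/\pi+|y|\geq\mu,
\]
again a contradiction.
\end{proof}

\begin{lem}\label{axial}
We have $\mu=1$.
\end{lem}

\begin{proof}
Suppose that $\mu<1$. By (\ref{proper}), a well with endpoint $0$ has $y_1=0$. Conversely, by (\ref{core}), each $y=(0,y_2)$ with $|y|<1$ has such a well. Its area is lower semicontinuous in $y_2$, because the inequality $V<1$ on a compact interval $[0,s]$ is stable. The same holds at $D$. Hence $\mu$ is attained by an axial well $I$ of some $y^*$ with $|y^*|<1$.

Assume that $y^*=0$. The unique well of a small $y$ on a coordinate axis is axial, so (\ref{origin}) and minimality give $\Theta_0=0$. By Lemma \ref{meridian} there is a closed geodesic of length $2A(0)=2\pi\mu$, which is impossible.

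By symmetry we may now assume that $y^*=(0,y_2^*)$ with $y_2^*\neq0$, and that $I=(0,b)$ with $b<D$. Put $\iota:=\sgn y_2^*$. For small $\delta>0$ the axial well of $(1+\delta)y^*$ is contained in $I$, so the turning point $b$ is regular by Lemma \ref{singular}. Each $y$ near $y^*$ then has a well $I(y)=(a(y),b(y))$ close to $I$, and Lemma \ref{pole} gives
\begin{equation}\label{wall}
A(I(y),y)=A(I,y^*)-\Theta\cdot(y-y^*)-\pi|y_1|+o(|y-y^*|),
\end{equation}
where $\Theta$ is associated with $I$ by (\ref{period}). For $y_1=0$ these wells are axial. Minimality therefore gives $\Theta_2=\pi\iota$, and hence $T=\pi\mu$.

To find $\Theta_1$, let $j$ be any odd integer, and consider $\xi=(j,\iota)$ and $y=(r,y_2^*)$ with $r\neq0$ small. Notice that $\xi\cdot y^*=|y^*|\in(0,1)$. The sign $\sigma_\xi$ at $b(y)$ does not depend on $r$, whereas by (\ref{sign}) the sign at $a(y)$ changes with the sign of $r$. So $I(y)$ is $\xi$-crossing for all small $r$ of one of the two signs. For these $r$, Lemma \ref{reduction} and (\ref{wall}) yield
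\[
(j-\Theta_1/\pi)\,r-|r|+o(|r|)\geq0 .
\]
Thus $|j-\Theta_1/\pi|\geq1$ for every odd integer $j$, which means that $\Theta_1\in2\pi\Z$.

Taking into account the jump of $\theta_1$ at the singular orbit, we see that $\theta$ changes by $(\pi,\pi)$ modulo $2\pi\Z^2$ in time $T$. So the geodesic closes up with length $2T=2\pi\mu<2\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
By continuity we may assume that $y_1y_2\neq0$ and $|y|<1$. For $\xi=(\sgn y_1,\sgn y_2)$ we have $\xi\cdot y=|y|$, and by (\ref{sign}) and its counterpart at $D$ the signs $\sigma_\xi$ near the two ends of $(0,D)$ are opposite. Hence $y$ has a $\xi$-crossing well $I$. By Lemmas \ref{reduction} and \ref{axial}, $A(y)\geq A(I,y)\geq\pi(1-|y|)$.
\end{proof}

\section{Proof of Theorem \ref{thm1} (i) and of Theorem \ref{thm2}}

We first show that the bounds on the area function are attained by Zoll metrics, and in particular by the unit round metric.

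\begin{lem}\label{zoll}
In either setting, if $F$ is Zoll and $\ell_{\min}(F)=2\pi$, then $A(y)=L(1-|y|)_+$.
\end{lem}

\begin{proof}
Fix $y\neq0$, with $y_1y_2\neq0$ in setting (B), so that $V(\cdot,y)$ tends to $+\infty$ at both ends. All turning points of the momenta $\lambda y$, $\lambda>0$, are regular, since otherwise (\ref{planar}) would have a non-periodic solution. It follows that $\lambda y$ has at most one well. Indeed, the leftmost maximum point of $V(\cdot,y)$ between two points lying in different wells would be a non-regular turning point of a positive multiple of $y$.

On the interval of those $\lambda$ for which $A(\lambda y)>0$, the period $T$ is continuous and $2\pi/T$ is an integer, so $T$ is constant. By (\ref{period}), $A(\lambda y)-\lambda\frac{d}{d\lambda}A(\lambda y)=T$, so $A(\lambda y)$ is affine in $\lambda$ on this interval. Together with (\ref{origin}), this gives $T=A(0)$ and
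\begin{equation}\label{affine}
A(y)=\bigl(A(0)-\Theta_0[y]-L|y|\bigr)_+ .
\end{equation}
By continuity, (\ref{affine}) holds for all $y$. Propositions \ref{propA} and \ref{propB} give $A(0)\geq L$. So either $A(0)=L$, or we are in setting (B) and $A(0)=2\pi$. In the second case the geodesics with zero momentum close up after one trip, so both components of $\Theta_0$ are odd multiples of $\pi$. Then $\Theta_0[y]+\pi|y|\leq0$ along some ray, and (\ref{affine}) contradicts the compactness of the support of $A$. Hence $A(0)=L$. The bound $A(y)\geq L(1-|y|)$ now forces $\Theta_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (i) and of Theorem \ref{thm2}]
Rescale $F$ so that $\ell_{\min}(F)=2\pi$. In the situation of Theorem \ref{thm1} (i), Fubini's theorem shows that the symplectic volume of $\{H<1\}$ is $\int_YA(y)\,dy$, where $dy$ is the Liouville measure. By Proposition \ref{propA} and Lemma \ref{zoll}, this is at least the corresponding integral for the unit round metric, with equality if $F$ is Zoll.

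In the situation of Theorem \ref{thm2}, write points as $(x\sin s,x'\cos s)$ and covectors as $p\,ds+z+z'$, with $z\in T^*S^{k-1}$ and $z'\in T^*S^{l-1}$. If $k\geq3$, then $H$ depends on $z$ only through $|z|$, so the reflection of $\R^k$ in the plane $\R^2$ induces an isometry. The same holds for $l$. The common fixed set of the cotangent lifts of these reflections is a symplectic submanifold, which is invariant under the flow and is naturally identified with $T^*S^3$. The restriction of $H$ to it defines a $T^2$-invariant Finsler metric $F'$ on $S^3$. Every covector can be moved into $T^*S^3$ by the group, so $\ell_{\min}(F')=2\pi$, and $F'$ is Zoll if $F$ is. If $A$ is the area function of $F'$, then
\[
\vol(F)=C_{k,l}\int_{\R^2}A(y)\,|y_1|^{k-2}|y_2|^{l-2}\,dy ,
\]
where $C_{k,l}>0$ does not depend on $F$. Proposition \ref{propB} and Lemma \ref{zoll} show that $\rs(F)\leq\rho_n$, with equality if $F$ is Zoll.

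It remains to show, in both theorems, that equality implies the Zoll property. We use an argument of \'Alvarez Paiva and Balacheff \cite{apb14}. Suppose that $\rs(F)=\rho_n$ and that $F$ is not Zoll. The subset of $\{H=1\}$ on which the time-$2\pi$ map has no fixed points is then non-empty, open and invariant under the group. Choose a non-zero invariant smooth function $\chi\geq0$ supported in it, and extend it homogeneously with degree zero. For small $\varepsilon>0$, the function $(1+\varepsilon\chi)H$ is dual to an invariant Finsler metric of smaller volume. By the inequality already proved, it has a closed orbit of period less than $2\pi$, and this orbit must meet the support of $\chi$. These periods are bounded away from zero, because the flows converge smoothly to a flow without rest points. In the limit we find a closed orbit of $H$ which meets the support of $\chi$ and has period at most $2\pi$, and hence exactly $2\pi$. This contradicts the choice of $\chi$.
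\end{proof}

\begin{proof}[Proof of the Corollary]
The group either contains a two-torus, or is $\SO(3)$ or $\SU(2)$. Effective actions of these three groups on $S^3$ have principal orbits of dimension at least two. By the classification of three-manifolds of cohomogeneity one \cite{mos57,neu68}, the non-transitive ones are equivalent, up to an automorphism of the group, to the standard actions of $T^2$ and $\SO(3)$. These are covered by Theorems \ref{thm2} and \ref{thm1} (i).

In the transitive case, $F$ is a left-invariant metric on $S^3=\SU(2)$. Let $m$ and $M$ be its minimum and maximum on the round unit vectors. They are also the extreme values of $F(Z)$ for a right-invariant round unit field $Z$. As in the proof of (\ref{killing}), there are prime closed geodesics of lengths $2\pi m$ and $2\pi M$. Moreover $\vol(F)\geq2\pi^2m^3$, with equality only if $m=M$. So $\rs(F)\leq4\pi$, and both equality and the Zoll property are equivalent to $m=M$.

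The last assertion is Theorem \ref{thm1} (ii) for $\SO(2)\subset\SO(3)$.
\end{proof}

\section{Proof of Theorem \ref{thm1} (ii)}

In this section $G$ is either not transitive on $S^{n-1}$ or equal to $\Sp(n/4)$. Let $H_0$ be the dual norm of the round metric, and let $\alpha_0$ be the restriction of the Liouville form to $\{H_0=1\}$. The form $d\alpha_0$ descends to a symplectic form $\omega$ on the manifold $B$ of oriented great circles. Tangent vectors to $B$ at $\gamma$ are normal Jacobi fields along $\gamma$, and
\[
\omega(X,X')=\langle\dot X,X'\rangle-\langle X,\dot X'\rangle .
\]
The Hamiltonian vector field of a function $u$ on $B$ is defined by $\omega(X_u,\cdot)=-du$. We also view $u$ as a function on the non-zero covectors, homogeneous of degree zero. Its fibre derivative along the unit lift of $\gamma$ is then the Jacobi field $X_u$.

A great circle which is not contained in the equator has a unique highest point. The time $\tau\in\R/2\pi\Z$ elapsed since passing through this point is a smooth $G$-invariant function on the corresponding covectors, again taken homogeneous of degree zero. We parametrize these great circles by $\tau$.

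\begin{lem}\label{frame}
There are a great circle $\gamma$, not contained in the equator, whose reverse does not belong to $G\gamma$, and $G$-invariant smooth functions $u_1,u_2,u_3$ near $G\gamma\subset B$ with the following properties, where $X_\nu:=X_{u_\nu}$.
\begin{enumerate}[(i)]
\item $u_1+u_2+u_3=0$, and $\omega(X_1,X_2)=-1$ at $\gamma$.
\item There are smooth functions $\chi_1,\chi_2,\chi_3\geq0$ on $\R/2\pi\Z$ with integral $1$, supported in disjoint intervals which follow each other in this cyclic order, such that $\chi_\nu|X_\nu|^2<3/10$ along $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
For (ii) it is enough to find disjoint open intervals $I_1,I_2,I_3$, in this cyclic order, with $\int_{I_\nu}|X_\nu|^{-2}d\tau>10/3$.

Suppose that $G$ is not transitive. Choose a $G$-invariant smooth function $\varphi$ on $S^{n-1}$ and a point $x_0$ with $\nabla\varphi(x_0)\neq0$. Let $P$ be the plane spanned by $x_0$ and $\nabla\varphi(x_0)$, and put $S:=S^n\cap(P\times\R)$. Let $\gamma\subset S$ be a great circle whose highest point is $(x_0\sin s,\cos s)$, with $0<s<\pi/2$. An element of $G$ reversing $\gamma$ would fix $x_0$ and reverse $\nabla\varphi(x_0)$, so there is none.

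The values of $s$ and $\varphi(x)$ at the highest point are $G$-invariant functions near $G\gamma$, and they are local coordinates on the space of great circles of $S$. Their differentials at $\gamma$ vanish on the Jacobi fields orthogonal to $S$, since these move the highest point orthogonally to $P\times\R$. Hence their Hamiltonian vectors span the plane of Jacobi fields tangent to $S$. Taking linear combinations, we obtain functions $u_\nu$ with sum zero and
\[
X_\nu(\tau)=c\,\sin(\tau-2\pi\nu/3)\,\mathbf{n}(\tau),\qquad c^2=2/\sqrt3,
\]
where $\mathbf n$ is a unit normal of $\gamma$ in $S$. Then $\omega(X_1,X_2)=-c^2\sin(2\pi/3)=-1$. The integral of $|X_\nu|^{-2}$ over a small interval $I_\nu$ around $2\pi\nu/3$ is infinite.

Now let $G=\Sp(n/4)$ act on $\mathbb{H}^{n/4}$ from the left. Right multiplication by an imaginary quaternion defines a Killing field of the round metric, whose momentum is a $G$-invariant function on $B$. Let $\gamma$ be a great circle whose projection to $\mathbb{H}^{n/4}$ is $(\zeta,0,\dots,0)$, where $\zeta=re^{i\theta}\in\C$ and $r^2\dot\theta=\kappa\in(0,1)$. The momentum associated with $i$ is $\kappa$ on $\gamma$ and $-\kappa$ on its reverse, so the reverse is not in $G\gamma$. For $\lambda\in\C$, the quaternion $\lambda j$ gives the normal Jacobi field $\lambda\zeta j$, and
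\[
\omega(\lambda\zeta j,\lambda'\zeta j)=-2\kappa\,\mathrm{Im}(\lambda\overline{\lambda'}).
\]
Let $u_\nu$ be the momentum associated with $c\,e^{-2\pi i\nu/3}j$, where $c^{-2}=\sqrt3\,\kappa$. Then (i) holds, and $|X_\nu|^{-2}=\sqrt3\,\dot\theta$. Choose consecutive intervals $I_\nu$ on each of which $\theta$ increases by $2\pi/3$. The three integrals are equal to $2\pi/\sqrt3>10/3$.
\end{proof}

The next lemma provides the profile of the shears.

\begin{lem}\label{profile}
There are a smooth function $f$ on $\R/\Z$, with mean zero and $f''\geq-10/3$, and a number $\delta>0$ with the following property. If $|\Omega+1|\leq\delta$ and
\[
f'(x_1)=f'(x_2)=f'(x_3)=a,\qquad x_1+x_2+x_3\equiv a\Omega\pmod1,
\]
then $f(x_1)+f(x_2)+f(x_3)-\frac12a^2\Omega\leq-\delta$.
\end{lem}

\begin{proof}
Let $f_0$ be the $1$-periodic function which equals $-\frac32x^2-\frac1{10}x^4$ on $[-\frac12,\frac12]$. Its derivative jumps upwards at $\frac12$, so $f_0''\geq-\frac{33}{10}$ as a distribution. We interpret $f_0'(\frac12)$ as the whole interval $[-\frac{31}{20},\frac{31}{20}]$. We have
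\[
m:=f_0(\tfrac12)=-\tfrac38-\tfrac5{800}<-\tfrac38-\tfrac3{800}=3\int_0^1f_0 .
\]
We claim that $Q:=\sum_\nu f_0(x_\nu)+\frac12t^2\leq m$ for every solution of
\begin{equation}\label{system}
-t\in f_0'(x_\nu)\quad(\nu=1,2,3),\qquad x_1+x_2+x_3+\tfrac12\equiv t\pmod1 .
\end{equation}
Let $d$ be the number of $x_\nu$ congruent to $\frac12$. The remaining ones are congruent to the unique $x\in(-\frac12,\frac12)$ with $3x+\frac25x^3=t$.
\begin{itemize}
\item If $d=0$, then $\frac25x^3\equiv\frac12$, which is impossible.
\item If $d=1$, then $x+\frac25x^3\equiv0$. So $x=t=0$ and $Q=m$.
\item If $d=2$, then $2x+\frac25x^3=\pm\frac12$. So $|x|\leq\frac14$, $|t|\leq\frac34$ and $Q\leq2m+\frac9{32}<m$.
\item If $d=3$, then $t$ is an integer. So $|t|\leq1$ and $Q\leq3m+\frac12<m$.
\end{itemize}
This proves the claim. Mollifying $f_0$ preserves its mean and the lower bound on its second derivative. As the mollifier concentrates, solutions of the mollified system subconverge to solutions of (\ref{system}). Hence for some mollification $f_1$ all solutions satisfy $Q<3\int_0^1f_1$. Put $f(x):=f_1(x-\frac16)-\int_0^1f_1$. For $\Omega=-1$ the quantity in the statement is then negative, as one sees by setting $t=-a$. The existence of $\delta$ follows by compactness.
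\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
Put $\Omega:=\omega(X_1,X_2)$. Let $U$ be a $G$-invariant open neighborhood of $G\gamma$ which is disjoint from its reverse. We take it so small that over its closure the functions $\tau$ and $u_\nu$ are defined, $\Omega\neq0$, $|\Omega+1|\leq\delta$ and $\chi_\nu|X_\nu|^2<3/10$. Set
\[
C:=3\max|f|+\tfrac12(1+\delta)\max|f'|^2 .
\]
Choose $G$-invariant smooth functions $\beta_-,\beta,\beta_+:U\to[0,1]$ with compact support, such that $\beta=1$ on the support of $\beta_-$ and $\beta_+=1$ on the support of $\beta$. The function $\psi:=C\beta_+-(C+\delta)\beta_-$ satisfies
\begin{equation}\label{psi}
\psi\geq-\delta\ \mbox{ on }\{\beta=1\},\qquad\psi=C\ \mbox{ on }\{0<\beta<1\},\qquad\psi\geq0\ \mbox{ on }\{\beta=0\}.
\end{equation}
We take $\beta_-$ equal to $1$ on so large a part of $U$ that $\psi$ has negative integral with respect to the symplectic volume. Over $U$ we define
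\[
K_\varepsilon:=\beta\sum_{\nu=1}^3\chi_\nu(\tau)\,f(u_\nu/\varepsilon)-\frac{\psi}{2\pi}.
\]
We extend $K_\varepsilon$ over the reverse of $U$ so that it is even on each cotangent space, and by zero elsewhere. Our metric $F_\varepsilon$ will be the dual of the $G$-invariant function
\[
H_\varepsilon:=(1+\varepsilon^2K_\varepsilon)H_0 .
\]

\medskip

\noindent{\em Claim 1. For small $\varepsilon$, $F_\varepsilon$ is a reversible Finsler metric, and it converges in $C^1$ to the round metric.}

\medskip

At a round unit covector over $U$, the fibre Hessian of $H_\varepsilon^2/2$ is
\[
\mathrm{Id}+\beta\sum_\nu\chi_\nu(\tau)f''(u_\nu/\varepsilon)\,X_\nu\otimes X_\nu+O(\varepsilon).
\]
At most one term of the sum is non-zero. Since $f''\geq-10/3$ and $\chi_\nu|X_\nu|^2<3/10$, the Hessian is uniformly positive definite for small $\varepsilon$. Moreover, $H_\varepsilon-H_0=O(\varepsilon)$ in $C^1$ near $\{H_0=1\}$. So the Legendre transforms and their inverses converge uniformly, and the dual norms converge in $C^1$.

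\medskip

\noindent{\em Claim 2. There is $c>0$ such that $\vol(F_\varepsilon)$ is $1-c\varepsilon^2+o(\varepsilon^2)$ times the round volume.}

\medskip

The ratio of the volumes is the average of $(1+\varepsilon^2K_\varepsilon)^{-n}$ over $\{H_0=1\}$. As $f$ has mean zero and $du_\nu\neq0$ on $U$, the functions $f(u_\nu/\varepsilon)$ converge weakly to zero. By the choice of $\psi$, the average of $K_\varepsilon$ therefore has a positive limit.

\medskip

\noindent{\em Claim 3. $\ell_{\min}(F_\varepsilon)\geq2\pi-o(\varepsilon^2)$.}

\medskip

Otherwise, there are $c'>0$ and, for a sequence $\varepsilon\to0$, closed orbits on $\{H_\varepsilon=1\}$ with periods $T_\varepsilon\leq2\pi-c'\varepsilon^2$. They meet the support of $K_\varepsilon$, and by reversibility we may assume that they do so over $U$. Their projections $b_\varepsilon$ to $B$ satisfy
\[
\dot b_\varepsilon=\varepsilon\beta\sum_\nu\chi_\nu(\tau)f'(u_\nu/\varepsilon)X_\nu+O(\varepsilon^2),\qquad\dot\tau=1+O(\varepsilon).
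\]
So $b_\varepsilon$ is a loop of diameter $O(\varepsilon)$ in $U$, and $\tau$ winds exactly once around $\R/2\pi\Z$. We use $\tau$ as a parameter. Along a subsequence, $b_\varepsilon(0)$ converges to some $b\in U$, and the numbers $u_\nu(b_\varepsilon(0))/\varepsilon$ converge modulo $1$ to numbers $c_\nu$ whose sum is zero modulo $1$. In a chart around $b$, a further subsequence of the loops $(b_\varepsilon-b_\varepsilon(0))/\varepsilon$ converges in $C^1$ to a loop $z$ in $T_bB$ with
\[
z'=\beta\sum_\nu\chi_\nu(\tau)\,f'\bigl(c_\nu+du_\nu[z]\bigr)X_\nu .
\]
Here and below, $\beta$, $\psi$, $\Omega$, $du_\nu$ and $X_\nu$ are evaluated at $b$.

On the interval supporting $\chi_\nu$, the quantity $c_\nu+du_\nu[z]$ has a constant value $x_\nu$, and $z$ moves along a segment by the vector $\beta f'(x_\nu)X_\nu$. Up to a factor, the only linear relation between the $X_\nu$ is $X_1+X_2+X_3=0$. Since $z$ is closed, the three numbers $\beta f'(x_\nu)$ have a common value $a$. Thus $z$ describes a triangle of symplectic area $\frac12a^2\Omega$.

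Between the first and the second interval, the three quantities $c_\nu+du_\nu[z]$ have sum zero modulo $1$, and the first two are $x_1$ and $x_2$. During the second interval the third one increases by $a\,du_3[X_2]=a\,\omega(X_2,X_3)=a\Omega$. Hence
\[
x_1+x_2+x_3\equiv a\Omega\pmod1 .
\]

The period of a closed orbit is the integral of the Liouville form over it. After radial projection to $\{H_0=1\}$, this is the integral of $(1+\varepsilon^2K_\varepsilon)^{-1}\alpha_0$. The form $\alpha_0-d\tau$ is the pull-back of a primitive of $\omega$ on $U$, so Stokes' theorem gives
\[
T_\varepsilon=2\pi+\varepsilon^2\Bigl(\tfrac12a^2\Omega-\beta\sum_\nu f(x_\nu)+\psi\Bigr)+o(\varepsilon^2).
\]
By (\ref{psi}), the expression in brackets is non-negative. For $\beta=1$ this follows from Lemma \ref{profile}, for $0<\beta<1$ from the definition of $C$, and for $\beta=0$ from $a=0$. This contradicts the bound on $T_\varepsilon$ and proves Claim 3.

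\medskip

By Claims 2 and 3, $\rs(F_\varepsilon)\geq\rho_n(1+c\varepsilon^2-o(\varepsilon^2))$, which exceeds $\rho_n$ for small $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Translating the unit balls does not change the Busemann--Hausdorff volume, which is therefore $\vol(g)$. The polar of a Euclidean unit ball centered at $W$ has $(1-\|W\|^2)^{-(n+1)/2}$ times the volume of the unit ball. Hence $\vol(F_W)\geq\vol(g)$, with equality only for $W=0$. This settles the first inequality. By Theorem \ref{thm1} (i), it remains to show that $\ell_{\min}(F_W)^n<\rho_n\vol(g)$ when $W\neq0$.

Choose a plane $P\subset\R^n$ which is rotated by $W$ with angular speed $a\neq0$. For $n\geq3$ the metric $g$ is $\mathrm{O}(n)$-invariant, so the reflection in $P\times\R$ preserves both $g$ and $W$. Thus for every $n\geq2$ the two-sphere $S:=S^n\cap(P\times\R)$ is totally geodesic for $F_W$. We rescale $g$ and $W$ so that $\ell_{\min}(F_W|_S)=2\pi$. Then $\ell_{\min}(F_W)\leq2\pi$.

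On $S$ the momentum $y$ is a real number, and the dual norms of $g$ and $F_W$ are $H$ and $H+ay$. Let $A$ and $A_W$ be their area functions. If $1+ay>0$, homogeneity and Proposition \ref{propA} give
\[
A(y)=(1+ay)\,A_W\Bigl(\frac{y}{1+ay}\Bigr)\geq2\pi(1+ay-|y|).
\]
The resulting bound on $A(y)$ is trivial if $1+ay\leq0$. Since $g$ is reversible, $A$ is even, and we conclude that
\[
A(y)\geq2\pi\bigl(1-(1-|a|)|y|\bigr)_+ .
\]
The area function of $g$ on $S^n$ is $y\mapsto A(|y|)$. It is therefore at least as large as the area function $2\pi(1-|y|)_+$ of the unit round metric, and strictly larger for $0<|y|<1$. Integrating over $T^*S^{n-1}$, we obtain
\[
\rho_n\vol(g)>(2\pi)^n\geq\ell_{\min}(F_W)^n,
\]
which completes the proof. \qed

\end{document}
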